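\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\TTC}{\mathrm{TTC}}
\newcommand{\RSD}{\mathrm{RSD}}
\allowdisplaybreaks

\title{\textbf{Top Trading Cycles with Arbitrary Preferences:\\ Exactly When Priorities Are Irrelevant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Che and Tercieux (2026) show that, with uniformly random preferences and priorities, any fixed number of objects receive asymptotically the same priority ranks under Top Trading Cycles (TTC) as under Random Serial Dictatorship (RSD). We find the exact distribution of an object's priority rank for every preference profile and market size. Priorities are asymptotically irrelevant if and only if a typical agent in RSD is unlikely to be envied by the next agent in line. In the uniform market with $n$ agents, the total variation distance between the two mechanisms on the ranks of $k$ objects and all agents has exact order $(k/n)\log(2n/k)$, and we identify its limit when $k$ is proportional to $n$. We also obtain sharp conditions for correlated preferences and for schools with many seats.
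\end{abstract}

\section{Introduction}

School districts and housing authorities rank applicants by priority, and they would like to avoid justified envy, in which an applicant loses an object to someone ranked below her. Top Trading Cycles \citep{AS03} is the standard way to use such rankings in an efficient and strategy-proof mechanism. Random Serial Dictatorship is also efficient and strategy-proof, but it never reads the rankings. The gap between the two measures what TTC does with priorities.

\citet{CT26} prove that this gap closes in the \emph{uniform market}, which has $n$ agents, $n$ objects, and iid uniform preferences and priorities. Their main theorem compares the joint distribution function of all agents' preference ranks and the priority ranks of a fixed number of objects, and shows that the difference between TTC and RSD tends to zero. It gives no rate. For correlated preferences, correlated priorities and multiple seats, they offer simulations and informal arguments for tiered markets. Which markets make priorities irrelevant, and how complete is the irrelevance?

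We answer both questions through an exact representation of TTC (Theorem~\ref{thm:rep}). For uniform priorities it reads as follows. Fix any preferences and run RSD. Call a step \emph{contested} if the next agent in line would have chosen the same object. Give an object taken at a contested step the best priority rank among the agents still present, and give any other object a uniformly random rank. For each object, this reproduces exactly the joint distribution of its rank and the matching under TTC.

Our first conclusion is a characterization. For arbitrary preferences and any imbalance between the two sides, uniform priorities are asymptotically irrelevant \emph{if and only if} the expected share of contested steps vanishes (Theorem~\ref{thm:irr}). Convergence then holds in total variation, jointly with the preference profile and the matching.

Our second conclusion gives the full range of the theorem of Che and Tercieux in their own market (Theorem~\ref{thm:unif}). Distribution functions converge with all $n$ objects included. Total variation convergence holds for $k$ objects if and only if $k=o(n)$, and we determine its rate. For larger $k$ a trace of the priorities survives: the number of objects assigned to their $r$th-ranked agent is asymptotically Poisson with mean $1+1/r$ under TTC, against $1$ under RSD.

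The same method treats the extensions that Che and Tercieux simulate. Irrelevance holds when utilities add an iid common value and an atomless idiosyncratic shock. With $S$ equal schools, the share of envy that is justified is $\frac12n^{-1/(2S)}+o(1)$ under TTC, against $\frac12$ under RSD. The two agree in the limit exactly when $S/\log n\to\infty$.

This paper connects to three lines of work. First, \citet{K96}, \citet{AS98}, \citet{PS11}, \citet{C14} and \citet{B20} prove that uniformly randomized trading mechanisms produce the same random matching as RSD. Our representation also follows an object's realized priority list, and it allows any common distribution of the lists. Its proof uses an alternating sum over collections of cycles. This device goes back to \citet{CF69}, and the inductive counting of Pathak and Sethuraman and of Carroll is close in spirit.

Second, \citet{ACPRT20} show that TTC is envy-minimal in one-to-one markets, \citet{OK23} study the share of agents with justified envy in random markets, and \citet{H26} chooses a serial order to minimize expected justified envy. We give an exact formula for expected justified envy under TTC.

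Third, \citet{FP95} and \citet{CT26} analyze TTC round by round as a Markov chain, and \citet{LL21} describe it by cutoffs in a continuum. We use neither description. From Che and Tercieux we borrow the observation that a priority list can be reshuffled below the last agent to whom the object points.

Section~\ref{sec:ex} gives an example and Section~\ref{sec:model} the model. Section~\ref{sec:rep} states the representation and Section~\ref{sec:irr} the irrelevance results. Section~\ref{sec:disc} treats correlation and capacities. Proofs are in the Appendix.

\section{Example}\label{sec:ex}

There are three agents and three objects $a,b,c$. Agents 1 and 2 like $a$ best, and agent 3 likes $c$ best. Priorities are independent and uniform.

Under TTC, object $a$ goes to the agent it points to, unless at the start $a$ points to 3 and $c$ points to 1 or 2. That event has probability $\frac13\cdot\frac23=\frac29$. When it occurs, the priority at $c$ decides who receives $a$, and the loser has the higher priority at $a$ half of the time. Justified envy at $a$ thus has probability $\frac19$.

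The same numbers can be read from RSD. The step at which $a$ is taken is contested whenever 1 and 2 are adjacent in the serial order. It is uncontested only in the orders $(1,3,2)$ and $(2,3,1)$, which have total probability $\frac13$. In these orders $a$ is taken while $m=3$ agents remain. Multiplying $\frac13$ by $1-\frac1m$ gives $\frac29$. We will show that this rule is exact in every market.

\section{Model}\label{sec:model}

There is a set $I$ of $n$ agents and a finite set $O$ of objects. Each object has one copy, except in Section~\ref{sec:many}. Agents have strict preferences $P=(P_i)$ and find every object acceptable, so $N:=\min\{n,|O|\}$ objects will be assigned. The profile $P$ is arbitrary. It may be fixed, or random and independent of priorities and lotteries.

The priority lists $(\succ_o)$ are independent draws from a distribution $\mathcal D$ on orderings of $I$. Priorities are \textbf{uniform} if $\mathcal D$ is uniform. In the \textbf{uniform market}, in addition, $|O|=n$ and preferences are iid uniform.

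\medskip\noindent$\square$ \textbf{TTC:} Every remaining agent points to her favorite remaining object, and every remaining object to its highest-priority remaining agent. The agents on a cycle leave with the objects they point to, and the procedure repeats. A cycle is \textbf{short} if it has one agent and \textbf{long} otherwise. Let $i_o^*$ be the agent to whom $o$ points when it is assigned, with $i_o^*=\varnothing$ if it never is. Let $\sigma_o$ be the probability that $o$ is assigned in a short cycle.

\medskip\noindent$\square$ \textbf{RSD:} Agents are placed in a uniformly random order $x_1,\dots,x_n$, independent of priorities. At step $t\le N$, agent $x_t$ takes her favorite remaining object $o_t$. At the start of this step $m_t:=n-t+1$ agents remain. The step is \textbf{contested}, written $C_t=1$, if $t<n$ and $o_t$ is also the favorite of $x_{t+1}$ among the objects available at step $t$. Otherwise $C_t=0$. With single copies, $C_t=1$ means that $x_{t+1}$ envies $x_t$.

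\medskip
For a matching $\mu$, let $R_i$ be the rank of agent $i$'s object in $P_i$, and $R_o$ the rank of $o$'s recipient in $\succ_o$. Rank 1 is best, and $R_o=0$ if $o$ is unassigned. Write $H_m=\sum_{j\le m}1/j$. Finally,
\[
f_m(r):=\binom{n-r}{m-1}\Big/\binom nm
\]
is the distribution of the minimum of a uniform $m$-subset of $\{1,\dots,n\}$. It is nonincreasing in $r$, is at most $m/n$, and has mean $(n+1)/(m+1)$.

\section{An Exact Representation of TTC}\label{sec:rep}

For general $\mathcal D$ the benchmark is the following \textbf{lottery dictatorship}. Draw independent lists $L_1,L_2,\dots$ from $\mathcal D$. Let $A_t$ be the set of agents remaining at step $t$. The member $x_t$ of $A_t$ who comes first in $L_t$ takes her favorite remaining object $o_t$. Denote the resulting matching by $\mu^{\mathrm{LD}}$. For uniform $\mathcal D$ this is RSD.

Let $y_t$ be the member of $A_t$ who comes first in the \emph{next} list $L_{t+1}$. She is either $x_t$ or $x_{t+1}$. Step $t$ is a \textbf{collision} if $o_t$ is also her favorite among the objects available at step $t$.

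\begin{theorem}[Representation]\label{thm:rep}
Fix any $P$, any $\mathcal D$ and any object $o$. In the lottery dictatorship, set
\[
(L^o,j^o):=\begin{cases}
(L_t,x_t)&\text{if $o=o_t$ and step $t$ is a collision,}\\
(L_{t+1},y_t)&\text{if $o=o_t$ and step $t$ is not a collision,}\\
(L_{N+1},\varnothing)&\text{if $o$ is never taken.}
\end{cases}
\]
Then $(\mu^{\TTC},\succ_o,i_o^*)$ and $(\mu^{\mathrm{LD}},L^o,j^o)$ have the same distribution.
\end{theorem}
\begin{proof}See Appendix~\ref{app:rep}.\end{proof}

In particular, $\sigma_o$ is the probability that $o$ is taken at a collision. For uniform $\mathcal D$, the first coordinate of the theorem is the known equivalence of TTC and RSD \citep{PS11,C14}. The other coordinates give the following.

\begin{corollary}\label{cor}
Let priorities be uniform, and fix $P$ and $o$. Run RSD. Given the serial order, draw $R'_o$ from $f_{m_t}$ if $o=o_t$ and $C_t=1$, draw it uniformly from $\{1,\dots,n\}$ if $o=o_t$ and $C_t=0$, and set $R'_o=0$ if $o$ is not taken. Then $(\mu,R_o)$ under TTC is distributed as $(\mu^{\RSD},R'_o)$, and
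\begin{equation}\label{eq:sigma}
\sigma_o=\E\sum_{t\le N}\one\{o_t=o\}\Big(C_t+\frac{1-C_t}{m_t}\Big).
\end{equation}
\end{corollary}
\begin{proof}
Continue selecting agents $x_t$ from the lists after the objects run out, and condition on $x_1,\dots,x_n$. The lists remain independent. For $t\le n$, the list $L_t$ is uniform subject to $x_t$ being first in $A_t$, so her position in it has distribution $f_{m_t}$.

If $C_t=1$, step $t$ is surely a collision. If $C_t=0$, it is a collision exactly when $y_t=x_t$. The constraint on $L_{t+1}$ does not involve $x_t$. Hence her position in $L_{t+1}$ is uniform, and $y_t=x_t$ with probability $1/m_t$. Given $y_t=x_t$, her positions in $L_t$ and $L_{t+1}$ both have distribution $f_{m_t}$. So when $C_t=0$, her position in $L^{o_t}$ is distributed as her position in $L_{t+1}$, which is uniform.
\end{proof}

\section{When Priorities Are Irrelevant}\label{sec:irr}

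Priorities are uniform throughout this section. Define the \textbf{contest rate}
\[
\kappa:=\frac1N\,\E\sum_{t\le N}C_t ,
\]
which depends on preferences alone. After running a mechanism, draw a uniformly random set $K$ of $k$ assigned objects. Let $D_k$ be the total variation distance between the distributions of $(P,\mu,K,(R_o)_{o\in K})$ under TTC and under RSD.

\begin{theorem}[Irrelevance]\label{thm:irr}
(a) In every market, and for $1\le k\le N$,
\[
\frac\kappa6\le D_k\le 2k\Big(\kappa+\frac{H_N}N\Big).
\]
(b) Along any sequence of markets with $N\to\infty$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa\to0$;
\item[(ii)] $D_k\to0$ for every fixed $k$;
\item[(iii)] under TTC, $\frac1N\#\{o:1\le R_o\le xn\}\to x$ in probability for every $x\in[0,1]$;
\item[(iv)] the expected number of short cycles is $o(N)$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:irr}.\end{proof}

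In the uniform market $\Pr\{C_t=1\}=1/m_t$ for $t<n$, so $\kappa=(H_n-1)/n$. By symmetry among objects, (ii) and (iii) then give the two parts of Theorem~2 of \citet{CT26}.

We next determine how many objects their comparison can include. In the uniform market, fix a set $K$ of $k$ objects. Let $d_n(k)$ be the total variation distance between the distributions of $((R_o)_{o\in K},(R_i)_{i\in I})$ under TTC and under RSD.

\begin{theorem}[Full range in the uniform market]\label{thm:unif}
(a) The joint distribution functions of all $2n$ ranks under TTC and RSD differ by $O(\log^2n/n)$, uniformly in their arguments.

(b) There are constants $c,C>0$ such that, for all large $n$ and all $1\le k\le n$,
\[
c\,\frac kn\log\frac{2n}k\le d_n(k)\le C\,\frac kn\log\frac{2n}k .
\]
In particular, $d_n(k)\to0$ if and only if $k=o(n)$.

(c) Under TTC the counts $\#\{o:R_o=r\}$, $r=1,2,\dots$, converge jointly in distribution to independent Poisson variables with means $1+1/r$. If $k/n\to\alpha\in(0,1]$, then
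\[
d_n(k)\longrightarrow d_{\mathrm{TV}}\Big(\bigotimes_{r\ge1}\mathrm{Poisson}\big(\alpha+\tfrac\alpha r\big),\ \bigotimes_{r\ge1}\mathrm{Poisson}(\alpha)\Big)\in(0,1).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:unif}.\end{proof}

An observer who sees all $2n$ ranks can therefore guess the mechanism better than by chance, but her error probability stays bounded away from zero as the market grows.

We now turn to fairness. An \textbf{envy incidence} is a pair $(i,j)$ such that $i$ prefers $j$'s object $o$ to her own assignment. It is \textbf{justified} if $i\succ_oj$. Let $J^M$ be the expected number of justified incidences under mechanism $M$. The \textbf{incidence ratio} is $J^M$ divided by the expected number of envy incidences. Let $X_o$ be the number of agents who prefer $o$ to their RSD assignment. Since RSD ignores priorities, $J^{\RSD}=\frac12\E\sum_tX_{o_t}$.

\begin{proposition}[Justified envy]\label{prop:je}
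For every preference profile,
\[
J^{\TTC}=\frac12\,\E\sum_{t\le N}\Big(1-\frac1{m_t}\Big)(1-C_t)X_{o_t}.
\]
In the uniform market, the expected number of short cycles is $\sum_{m\le n}(2m-1)/m^2=2\log n+O(1)$, and
\[
J^{\RSD}-J^{\TTC}=\frac12\sum_{m=2}^n\Big(\frac1m+\frac{2m-1}{m^2}(H_{m-1}-1)\Big)\sim\frac{\log^2n}2 .
\]
The incidence ratio of TTC in that market is $\frac12-(1+o(1))\frac{\log n}{2n}$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:je}.\end{proof}

The corresponding bounds in \citet{CT26} are $o(n)$ for short cycles and $o(n\log n)$ for the difference in justified envy.

\section{Discussion}\label{sec:disc}

\subsection{Correlated Preferences}\label{sec:corr}

Let $|O|=n$, and let agent $i$ have utility $u_o+\xi_{io}$ for object $o$. The shocks $\xi_{io}$ are iid from a fixed atomless distribution. The common values $u_o$ are arbitrary and may vary with $n$. Let $V_n(u)$ be the number of intervals $[j,j+1)$, $j\in\mathbb Z$, that contain a common value.

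\begin{proposition}\label{prop:pref}
Let priorities be uniform.

(a) If $V_n(u)=o(n)$, then $\kappa\to0$. If the shocks are bounded, the converse also holds.

(b) If the $u_o$ are iid from any fixed distribution, independently of the shocks, then $\kappa\to0$. If the shocks are also bounded, the incidence ratio of TTC tends to $\frac12$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:corr}.\end{proof}

Part (b) proves the pattern simulated in Section 6.1 of \citet{CT26}. Part (a) shows how little noise is needed. With common values equally spaced in $[0,1]$ and bounded shocks multiplied by $s_n>0$, priorities are irrelevant if and only if $ns_n\to\infty$.

Nondegenerate shocks are not enough. Suppose the shock distribution has an atom of mass $\gamma$ at its maximum and the $u_o$ are distinct. Each agent then favors the remaining object of highest common value with probability at least $\gamma$, so $\kappa\ge\gamma^2(1-1/n)$.

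\subsection{Correlated Priorities}

Suppose object $o$ ranks agents by the score $v_i+\eta_{io}$, where the $v_i$ are given and the $\eta_{io}$ are iid from a fixed atomless distribution. The lists are then iid across objects, so Theorem~\ref{thm:rep} applies. TTC responds to the common scores $v_i$, as does the lottery dictatorship. The question is whether an object's own list has any bearing on who receives it.

\begin{proposition}\label{prop:prio}
For any $P$ and $\mathcal D$, the joint distribution of $\succ_o$ and the TTC recipient of $o$ is within total variation distance $\sigma_o$ of the product of its marginals. With scores as above and preferences as in Section~\ref{sec:corr}, we have $\frac1n\sum_o\sigma_o\to0$ whenever $V_n(u)=o(n)$ and $V_n(v)=o(n)$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:corr}.\end{proof}

\subsection{Many-to-One Matching}\label{sec:many}

Now let objects be schools. Each school has a capacity and one uniform priority list, and it is available until it is full. A TTC cycle uses one seat at each of its schools. The definitions of $o_t$, $m_t$, $C_t$ and $X_o$ are unchanged, and $N$ is the number of seats assigned.

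\begin{proposition}\label{prop:many}
(a) For all preferences and capacities,
\[
J^{\TTC}=\frac12\,\E\sum_{t\le N}\Big(1-\frac1{m_t}\Big)(1-C_t)X_{o_t}\Pi_t,
\qquad \Pi_t:=\prod_{t'>t:\ o_{t'}=o_t}\frac{m_{t'}}{m_{t'}+1}.
\]
(b) Let there be $S\ge2$ schools with $q$ seats each, and $n=Sq$ agents with iid uniform preferences. As $n\to\infty$, with $S$ and $q$ varying in any way, the incidence ratio of TTC is
\[
\tfrac12\,n^{-1/(2S)}+o(1).
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:je}.\end{proof}

\citet{CT26} contrast markets with small schools and markets with large schools. Part (b) locates the boundary for the incidence ratio. It tends to the RSD value $\frac12$ if and only if $S/\log n\to\infty$, so capacities may grow faster than any power of $S$. It tends to zero if and only if $S/\log n\to0$, and in particular when $S$ is fixed.

\section{Conclusion}

In one-to-one markets with uniform priorities, TTC improves an object's priority rank over RSD only at steps where consecutive agents want the same object. The frequency of those steps decides whether priorities are irrelevant. For non-uniform priorities the representation remains exact, but we have proved only a sufficient condition for irrelevance. Priority lists whose distribution differs across objects, as with walk zones, fall outside our argument.

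\section*{Appendix}
\appendix

\section{Proof of Theorem~\ref{thm:rep}}\label{app:rep}

\subsection{An alternating sum over cycles}

This subsection allows capacities. The cycles of a TTC graph are disjoint, and clearing one leaves the others in place. Any two available clearings therefore commute. By induction on the number of agents, the order of clearing affects neither the final matching nor the collection of cycles cleared.

A \emph{state} $\nu$ is a partial matching. Suppose that its set $A$ of unassigned agents is nonempty and that some object is available. For $x\in A$, let $e(x)$ be her favorite available object. A nonempty set $X\subseteq A$ is \emph{admissible} if $e$ is injective on $X$. The state $\nu+X$ then gives $e(x)$ to each $x\in X$.

For a permutation $\pi$ of an admissible $X$, let $\mathcal E(X,\pi)$ be the event that $e(x)$ points to $\pi(x)$ for every $x\in X$. On this event, TTC from $\nu$ clears the cycles described by $\pi$ and continues as TTC from $\nu+X$.

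Put $\epsilon(\pi):=(-1)^{1+\mathrm{cyc}(\pi)}$, where $\mathrm{cyc}$ counts cycles. The pairs $(X,\pi)$ whose events occur correspond to the nonempty collections of cycles in the current graph. The graph has at least one cycle, so
\begin{equation}\label{eq:ie}
\sum_{X\text{ admissible}}\ \sum_\pi\epsilon(\pi)\,\one_{\mathcal E(X,\pi)}=1 .
\end{equation}
Composing with a transposition reverses $\epsilon$. Hence, for $x,y\in X$,
\begin{equation}\label{eq:cancel}
\sum_\pi\epsilon(\pi)=0\ \text{ if }|X|\ge2,\qquad
\sum_{\pi:\,\pi(x)=y}\epsilon(\pi)=0\ \text{ if }|X|\ge3 .
\end{equation}
For the second identity, transpose two arguments other than $x$.

\subsection{The induction}

We prove the theorem from every starting state $\nu$ in which $o$ is available, by induction on $|A|$. The lists are always fresh draws from $\mathcal D$ over all of $I$. Terminal states are immediate.

Let $Q(\nu)$ be the distribution of the final TTC matching, and $T(\nu)$ that of $(\mu,\succ_o,i_o^*)$. Let $w(x)$ be the $\mathcal D$-probability that $x$ is first in $A$. Let $\mathcal D_x$ be the distribution of the pair $(L,x)$, where $L\sim\mathcal D$ is conditioned on that event. Terms with $w(x)=0$ are omitted.

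The event $\mathcal E(X,\pi)$ has probability $\prod_{x\in X}w(x)$, whatever $\pi$ is. It is independent of the lists of the objects that remain in $\nu+X$. So \eqref{eq:ie} and \eqref{eq:cancel} give, at every nonterminal state,
\begin{equation}\label{eq:Q}
Q(\nu)=\sum_{x\in A}w(x)\,Q(\nu+x).
\end{equation}
Thus $Q$ is also the distribution of the matching under the lottery dictatorship.

Apply \eqref{eq:ie} in the same way to $T(\nu)$. If $o\notin e(X)$, the conditional distribution given $\mathcal E(X,\pi)$ is $T(\nu+X)$, so only singletons contribute. If $o=e(x)$ with $x\in X$, it is $Q(\nu+X)\otimes\mathcal D_{\pi(x)}$, so only $|X|\le2$ contributes. On $X=\{x,y\}$, the transposition has $\epsilon=1$ and the identity has $\epsilon=-1$. Therefore
\begin{align*}
T(\nu)={}&\sum_{x:\,e(x)\ne o}w(x)\,T(\nu+x)
+\sum_{x:\,e(x)=o}w(x)\sum_{y:\,e(y)\ne o}w(y)\,Q(\nu+\{x,y\})\otimes\mathcal D_y\\
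&+\sum_{x:\,e(x)=o}w(x)\Big[Q(\nu+x)-\sum_{y:\,e(y)\ne o}w(y)\,Q(\nu+\{x,y\})\Big]\otimes\mathcal D_x .
\end{align*}

Compare this with the first step of the lottery dictatorship. By induction, the first term covers the case in which the first agent does not take $o$.

Suppose instead that the first agent $x$ takes $o$. There is no collision exactly when the member $y$ of $A$ who comes first in $L_2$ has $e(y)\ne o$. She then moves second and takes $e(y)$, and later steps are independent of $L_2$. This is the second term.

The complementary event is a collision. The distribution of the matching restricted to it is the bracket. Given $x$, the list $L_1$ is independent of this event and the matching jointly. This is the third term.\qed

\medskip
Corollary~\ref{cor} also holds from any starting state, by the same proof, with ranks measured in the full lists.

\section{Proof of Theorem~\ref{thm:irr}}\label{app:irr}

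\begin{lemma}\label{lem:couple}
With uniform priorities, TTC can be coupled with iid uniform variables $U_o\in\{1,\dots,n\}$ that are independent of the preferences and the cycles cleared, so that $R_o\ge U_o$ whenever $o$ is on a long cycle, and
\[
\Pr\{o\text{ is assigned and }R_o\ne U_o\}\le2\sigma_o .
\]
\end{lemma}
\begin{proof}
We start with the reshuffling argument of \citet{CT26}. Let $R_o^*$ be the rank of $i_o^*$ in $\succ_o$. Condition on $P$, on the lists of unassigned objects, and on each assigned object's list down to $i_o^*$. Reordering the remaining tails does not change the run of TTC, so the tails are independent and uniformly ordered.

The ranks $R_o$ are thus conditionally independent. On a short cycle $R_o=R_o^*$. On a long cycle $R_o$ is uniform on $\{R_o^*+1,\dots,n\}$, and we generate it by taking $U_o$ if $U_o>R_o^*$ and redrawing otherwise. The probability in the lemma is at most $\sigma_o+\E[R_o^*/n;\ o\text{ assigned}]$.

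In Theorem~\ref{thm:rep}, $R_o^*$ corresponds to the best position of $A_t$ in $L^o$, where $o=o_t$. Given the earlier lists, $o_t$ and the collision status depend only on the relative orders of $A_t$ in $L_t$ and $L_{t+1}$. These are independent of the sets of positions that $A_t$ occupies. The best position therefore has conditional mean $(n+1)/(m_t+1)\le n/m_t$. By \eqref{eq:sigma}, $\E[R_o^*/n;\ o\text{ assigned}]\le\sigma_o$.
\end{proof}

Since $m_t\ge N-t+1$, equation \eqref{eq:sigma} gives
\begin{equation}\label{eq:sum}
N\kappa\le\sum_o\sigma_o\le N\kappa+H_N .
\end{equation}
Replacing the ranks $R_o$ by $U_o$ turns the TTC distribution of $(P,\mu,K,(R_o)_{o\in K})$ into the RSD distribution. Hence $D_k\le(k/N)\sum_o2\sigma_o$, which gives the upper bound in (a).

By Corollary~\ref{cor}, and because $m_t\ge2$ at a contested step, under TTC
\begin{equation}\label{eq:mean}
\frac12-\frac1N\,\E\sum_o\frac{R_o}{n+1}=\frac1N\,\E\sum_tC_t\Big(\frac12-\frac1{m_t+1}\Big)\ge\frac\kappa6 .
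\end{equation}
The left side is zero under RSD, and $R_o/(n+1)\in[0,1]$. So $D_k\ge D_1\ge\kappa/6$.

In (b), statement (i) is equivalent to (ii) by (a), and to (iv) by \eqref{eq:sum}. Under (i), Lemma~\ref{lem:couple} shows that the expected number of assigned objects with $R_o\ne U_o$ is $o(N)$. The law of large numbers then gives (iii). Under (iii), the left side of \eqref{eq:mean} tends to zero by bounded convergence, which gives (i).\qed

\section{Proof of Theorem~\ref{thm:unif}}\label{app:unif}

Here $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Part (a)}

By symmetry and \eqref{eq:sum}, every $\sigma_o$ equals some $\sigma\le2H_n/n$. Fix thresholds $r_o\in\{0,\dots,n\}$, and put $\lambda_K:=\sum_{o\in K}(1-r_o/n)$.

In Lemma~\ref{lem:couple}, the event $R_o\le r_o<U_o$ requires a short cycle, so its probability is at most $\sigma(1-r_o/n)$. The event $U_o\le r_o<R_o$ is no more likely, because Corollary~\ref{cor} gives $\Pr\{R_o\le r_o\}\ge r_o/n$. The two distribution functions thus differ by at most $2\sigma\lambda_O$, whatever the thresholds for agents are. This suffices if $\lambda_O\le\log n$.

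Otherwise choose $K$ with $\log n<\lambda_K\le\log n+1$. Keeping only the constraints in $K$ bounds both distribution functions by $e^{-\lambda_K}+2\sigma\lambda_K=O(\log^2n/n)$.\qed

\subsection{A generating function for all ranks}

We use real polynomials in variables $z_1,\dots,z_n$ for priority ranks and $\zeta_1,\dots,\zeta_n$ for preference ranks. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients, so that $\|FG\|\le\|F\|\|G\|$. A polynomial is $O(t)$ if its norm is at most $Ct$. Define
\[
u=\frac1n\sum_rz_r,\qquad a_m=\sum_rf_m(r)z_r,\qquad p_m=\sum_rf_m(r)\zeta_r .
\]
For $m\ge2$, let $b_m=(mu-a_m)/(m-1)$. It encodes a random element other than the minimum of a uniform $m$-subset of $\{1,\dots,n\}$. Let $\tilde p_m$ encode, in the variables $\zeta$, the second smallest element of such a subset. Put $b_1=u$, $\tilde p_1=p_1$ and $\delta_m=a_m-b_m$.

Then $b_m=u-\delta_m/m$, $\delta_1=0$ and $\|\delta_m\|\le2$. The coefficients of $\delta_m$ sum to zero, and each is at most $m/n$ in absolute value.

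Deleting $j$ random elements of a uniform $m$-subset leaves a uniform $(m-j)$-subset. The smallest element is deleted with probability $j/m$, as is the second smallest, and both are deleted with probability at most $j^2/m^2$. So for $1\le j<m$,
\begin{equation}\label{eq:smooth}
\begin{gathered}
p_{m-j}=p_m+\frac jm(\tilde p_m-p_m)+O(j^2/m^2),\\
\tilde p_{m-j}=\tilde p_m+O(j/m),\qquad \delta_{m-j}=\delta_m+O(j/m).
\end{gathered}
\end{equation}
The last estimate uses $\delta_m=\frac m{m-1}(a_m-u)$. All three are trivial when $j\ge m/2$.

Let $g_m=\E\prod_oz_{R_o}\prod_i\zeta_{R_i}$ for TTC run on $m$ given agents and $m$ given objects, with ranks measured in the full lists of length $n$. Set $g_0=1$, and $g_m=0$ for $m<0$. For RSD on the whole market, the corresponding polynomial is $g^{\RSD}=u^n\prod_{m\le n}p_m$.

\begin{lemma}\label{lem:exp}
For $1\le m\le n$,
\[
g_m=p_mu\,g_{m-1}+\delta_m\Big(\frac1m\,\tilde p_m\,g_{m-1}+O(m^{-2})\Big).
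\]
\end{lemma}
\begin{proof}
\emph{Step 1: an exact recursion.} Apply \eqref{eq:ie} and average over preferences. There are $\binom mj^2j!$ choices of a $j$-set $X$ with distinct favorites. For each choice and each $\pi$, the $2j$ prescribed pointers have probability $m^{-2j}$. Put
\[
c_j:=\binom mj^2\frac{j!}{m^{2j}},\qquad\text{so that}\qquad 0\le\frac1{j!}-c_j\le\frac{j(j-1)}{m\,j!}.
\]
Given these pointers, the $2j$ lists involved are independent of each other and of the residual market. Each agent in $X$ contributes the factor $p_m$. Object $e(x)$ contributes $a_m$ if $\pi(x)=x$ and $b_m$ otherwise. The residual market contributes $g_{m-j}$.

We have $\epsilon(\pi)=(-1)^{j+1}\operatorname{sgn}\pi$. The $j\times j$ matrix with $a_m$ on the diagonal and $b_m$ elsewhere has determinant $\delta_m^j+jb_m\delta_m^{j-1}$. Hence
\[
g_m=\sum_{j=1}^m(-1)^{j+1}c_j\,p_m^j\big(\delta_m^j+jb_m\delta_m^{j-1}\big)g_{m-j}.
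\]
Let $\theta_m=-p_m\delta_m$. Since $(j+1)c_{j+1}=(1-j/m)^2c_j$, this is
\begin{equation}\label{eq:rec}
\sum_{j=0}^mc_j\theta_m^j\Big[g_{m-j}-(1-j/m)^2p_mb_m\,g_{m-j-1}\Big]=0 .
\end{equation}

\emph{Step 2: cancellation of the first order.} Define $\Gamma_0=1$ and
\[
\Gamma_m=g_m-(p_mu+\tilde p_m\delta_m/m)\,g_{m-1}.
\]
Then $\|\Gamma_m\|\le4$, and we must show that $\Gamma_m=\delta_m\,O(m^{-2})$. By \eqref{eq:smooth}, the bracket in \eqref{eq:rec} equals
\[
\Gamma_{m-j}+\frac{p_m+\tilde p_m}m(\delta_m+ju)\,g_{m-j-1}+O(j^2/m^2),
\]
with no error at $j=0$. Shifting the index in the terms containing $ju$ gives
\[
\sum_{j=0}^m\frac{\theta_m^j}{j!}(\delta_m+ju)\,g_{m-j-1}
=\delta_m\sum_{j=0}^{m-1}\frac{\theta_m^j}{j!}\big(g_{m-j-1}-p_mu\,g_{m-j-2}\big).
\]
The last parenthesis is $\Gamma_{m-j-1}+O((j+1)/m)$. This follows from \eqref{eq:smooth} and the inequality $1/(m-i)\le(i+1)/m$ for $0\le i<m$, which we also use below.

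Now replace $c_j$ by $1/j!$ in \eqref{eq:rec}. The errors from this replacement, and the terms $O(j^2/m^2)$, occur only for $j\ge1$ and so contain a factor $\delta_m$. We obtain
\begin{equation}\label{eq:star}
\sum_{j=0}^m\frac{\theta_m^j}{j!}\Gamma_{m-j}=\delta_m\rho_m,\qquad
\|\rho_m\|\le\frac C{m^2}+\frac Cm\sum_{j=1}^m\frac{C^j}{j!}\|\Gamma_{m-j}\| .
\end{equation}

\emph{Step 3: inversion.} By the binomial theorem,
\[
\Gamma_m=\sum_{i=0}^m\frac{(-\theta_m)^i}{i!}\sum_{j=0}^{m-i}\frac{\theta_m^j}{j!}\Gamma_{m-i-j}.
\]
The term $i=m$ has norm at most $2^m/m!\le C/m^2$. For $i<m$, replace $\theta_m^j$ by $\theta_{m-i}^j$ in the inner sum. By \eqref{eq:smooth}, these powers differ in norm by at most $Cj2^ji/m$. Then apply \eqref{eq:star} at $m-i$ and collect terms:
\[
\|\Gamma_m\|\le\frac C{m^2}+\frac Cm\sum_{s=1}^m\frac{C^s}{s!}\|\Gamma_{m-s}\| .
\]
Substituting $\|\Gamma_l\|\le4$ gives $\|\Gamma_l\|\le C/(l+1)$ for all $l\ge0$. Substituting this bound gives $\|\Gamma_l\|\le C/(l+1)^2$. Finally, \eqref{eq:star} yields
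\[
\Gamma_m=\delta_m\Big(\rho_m+p_m\sum_{j=1}^m\frac{\theta_m^{j-1}}{j!}\Gamma_{m-j}\Big)=\delta_m\,O(m^{-2}).\qedhere
\]
\end{proof}

The error term in Lemma~\ref{lem:exp} may be taken homogeneous of degree $m-1$ in $z$. Telescoping gives
\begin{equation}\label{eq:tele}
g_n-g^{\RSD}=\sum_{m=2}^n\delta_mu^{n-m}\Big(\frac1m\,\tilde p_m\,g_{m-1}+O(m^{-2})\Big)\prod_{l>m}p_l .
\end{equation}

The next lemma is the usual second-moment bound for one unusual draw shuffled into a sample. A \emph{probability form} is a linear form whose coefficients are nonnegative and sum to one.

\begin{lemma}\label{lem:hide}
Let $w,w_1,\dots,w_t$ be probability forms with $w_l\ge\beta w$ coefficientwise, where $\beta>0$. Let $\delta$ be a linear form with coefficient sum zero, $\|\delta\|\le2$, and $|\delta|\le Bw$ coefficientwise. Then
\[
\|\delta\,w_1\cdots w_t\|\le\sqrt{\frac{2B}{\beta(t+1)}} .
\]
\end{lemma}
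\begin{proof}
Let $h$ be the ratio of the coefficients of $\delta$ to those of $w$, and let $Z_0,Z_1,\dots$ be iid with distribution $w$. Then $\E h(Z_0)=0$ and $\E h(Z_0)^2\le2B$. So
\[
\|\delta w^j\|=\E\Big|\frac1{j+1}\sum_{i=0}^jh(Z_i)\Big|\le\sqrt{\frac{2B}{j+1}} .
\]
Write each $w_l$ as a mixture that puts weight $\beta$ on $w$, and expand the product. The number $Y$ of factors equal to $w$ is binomial, and $\E[1/(Y+1)]\le1/(\beta(t+1))$. Jensen's inequality completes the proof.
\end{proof}

\subsection{Part (b)}

Let $\mathcal S_k$ be the linear map that replaces the $n$ factors in $z$ of a monomial by the average of the products of $k$ of them. It does not increase norms. Under either mechanism, the distribution of ranks is invariant under separate permutations of the objects and of the agents. Hence
\[
d_n(k)=\tfrac12\|\mathcal S_k(g_n-g^{\RSD})\| .
\]

\emph{Upper bound.} Let $M$ be a monomial of degree $m-1$ in $z$. By multilinearity, $\mathcal S_k$ acts on $\delta_mu^{n-m}M$ by sampling $k$ of its $n$ linear factors in $z$ and replacing each of the others by its coefficient sum. The result is zero unless $\delta_m$ is sampled, which has probability $k/n$.

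Given that event, the number $Y$ of sampled factors $u$ is hypergeometric. Vandermonde's identity gives $\E[1/(Y+1)]\le n/(k(n-m+1))$. By Lemma~\ref{lem:hide} with $w=u$ and $B=m$,
\[
\|\mathcal S_k(\delta_mu^{n-m}M)\|\le\frac kn\min\Big\{2,\sqrt{\frac{2mn}{k(n-m+1)}}\Big\}.
\]
Inserting this in \eqref{eq:tele},
\[
d_n(k)\le C\,\frac kn\Big(\sum_{m\le k/2}\frac1m\sqrt{\frac mk}+\sum_{k/2<m\le n}\frac1m\Big)\le C\,\frac kn\log\frac{2n}k .
\]

\emph{Lower bound.} Since $d_n$ is nondecreasing, it suffices to treat $k\le n/4$. Put $r_0=\lfloor n/(4k)\rfloor$, and call a rank \emph{small} if it is at most $r_0$. Let $\Lambda$ be the linear functional that sends a monomial to the probability that a sample of $k$ of its $n$ priority ranks contains a small one. Then $d_n(k)\ge\Lambda(g_n-g^{\RSD})$.

Let $\eta_m$ be the sum of the coefficients of $\delta_m$ at small ranks. For $m\ge2$,
\[
\max\{0,\ 1-e^{-mr_0/n}-r_0/n\}\le\eta_m\le mr_0/n .
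\]
In particular $\eta_m\ge1/8$ when $m\ge n/(2r_0)$.

Let $M$ be a monomial with $n-1$ priority ranks, of which $\ell$ are small. An additional rank affects $\Lambda$ only if it is sampled and none of these $\ell$ is. Thus
\[
\eta_m\frac kn\Big(1-\frac{\ell k}n\Big)\le\Lambda(\delta_mM)\le\eta_m\frac kn .
\]
In a balanced submarket, a step with $l$ agents left is contested with probability at most $1/l$, and $f_l$ puts mass at most $lr_0/n$ on small ranks. By Corollary~\ref{cor}, each object has a small rank with probability at most $2r_0/n$. The mean of $\ell$ under $u^{n-m}g_{m-1}$ is therefore at most $2r_0\le n/(2k)$. Now \eqref{eq:tele} gives, for an absolute constant $C_0$,
\[
\frac nk\,d_n(k)\ge\sum_{m=2}^n\eta_m\Big(\frac1{2m}-\frac{C_0}{m^2}\Big)
\ge\frac1{32}\sum_{\max\{4C_0,\,n/(2r_0)\}\le m\le n}\frac1m-C\,\frac{r_0}n .
\]
For large $n$ the right side is at least $c\log(2r_0)$, uniformly in $1\le r_0\le n/4$. Since $2n/k\le(2r_0)^4$, the bound follows.\qed

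\subsection{Part (c)}

Let $v_m=u+\delta_m/m$. Then $v_1=u$, and $v_m=u+(a_m-u)/(m-1)$ for $m\ge2$. Each $v_m$ is a probability form, and $v_m\ge u/2$ for $m\ge3$.

\emph{Step 1: reduction to independent ranks.} By Lemma~\ref{lem:exp},
\[
g_n-\prod_mp_mv_m=\sum_{m=2}^n\delta_m\Big(\frac{\tilde p_m-p_m}m\,g_{m-1}+O(m^{-2})\Big)\prod_{l>m}p_lv_l .
\]
Fix $0<\varepsilon<1/4$. For $m\le\varepsilon n$, Lemma~\ref{lem:hide} gives $\|\delta_m\prod_{l>m}v_l\|\le C\sqrt{m/n}$, so these terms total $O(\sqrt\varepsilon)$. The terms with $m\ge(1-2\varepsilon)n$ total $O(\varepsilon)+o(1)$.

Every other term contains the product $G$ of the $p_l$ with $(1-2\varepsilon)n\le l\le(1-\varepsilon)n$. For fixed $r\ge2$ and large $n$, each such $p_l$ is at least $\beta(\zeta_1+\zeta_r)/2$, where $\beta>0$ depends only on $\varepsilon$ and $r$. Lemma~\ref{lem:hide} gives $\|(\zeta_r-\zeta_1)G\|\to0$. For $m>\varepsilon n$, the distributions $p_m$ and $\tilde p_m$ have means at most $2/\varepsilon$, so they are uniformly tight. Hence $\|(\tilde p_m-p_m)G\|\to0$ uniformly in such $m$, and the remaining terms total $o(1)$.

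Letting $\varepsilon\to0$ shows that $\|g_n-\prod_mp_mv_m\|\to0$. Consequently
\[
d_n(k)=\tfrac12\Big\|\mathcal S_k\Big(\prod_mv_m-u^n\Big)\Big\|+o(1).
\]

\emph{Step 2: small ranks.} The product $\prod_mv_m$ describes $n$ independent ranks. Each takes any given value with probability at most $3/n$. If $m/n\to x$, then $nf_m(r)/m\to(1-x)^{r-1}$. So the expected number of ranks equal to $r$ tends to
\[
1+\int_0^1(1-x)^{r-1}dx=1+\frac1r .
\]
The Poisson limit theorem for independent rare events gives the first claim of (c). Sampling $k\sim\alpha n$ ranks acts in the limit as independent thinning, so it multiplies the Poisson means by $\alpha$. Under $u^n$ the sampled counts have independent Poisson$(\alpha)$ limits.

\emph{Step 3: large ranks.} Fix $r_0$. Let a bar denote replacing the coefficients at ranks above $r_0$ by their average. For $m\ge2$ we have $v_m-\bar v_m=(a_m-\bar a_m)/(m-1)$. The coefficients of $a_m-\bar a_m$ are at most $\min\{m/n,1/r_0\}$ in absolute value. Also $\bar v_m\ge u/2$ for $m\ge3$. Telescoping and Lemma~\ref{lem:hide} give
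\[
\Big\|\prod_mv_m-\prod_m\bar v_m\Big\|\le C\sum_{m\le n}\frac1m\sqrt{\min\Big\{\frac mn,\frac1{r_0}\Big\}}\le C\,\frac{1+\log r_0}{\sqrt{r_0}} .
\]
Under both $\prod_m\bar v_m$ and $u^n$, given the sampled counts at ranks $1,\dots,r_0$, the other sampled ranks are iid uniform above $r_0$. The distance between these two sampled models is thus the distance between the count vectors. By Step 2, it tends to the distance between the first $r_0$ factors of the two Poisson products. Letting $r_0\to\infty$ gives the stated limit.

The limit is positive because the first factors differ. It is below one because the Hellinger affinity of the two products,
\[
\exp\Big(-\frac\alpha2\sum_{r\ge1}\big(\sqrt{1+1/r}-1\big)^2\Big),
\]
is positive.\qed

\section{Proof of Propositions~\ref{prop:je} and~\ref{prop:many}}\label{app:je}

\begin{proof}[Proof of Proposition~\ref{prop:many}(a)]
Consider a nonterminal state $\nu$ with $m=|A|$ and fresh uniform lists. The event $\mathcal E(X,\pi)$ has probability $m^{-|X|}$. It only requires members of $X$ to come first in $A$ in certain lists. Given this event, the restrictions of all lists to $A\setminus X$ are still independent and uniform. So \eqref{eq:Q} holds with capacities, and TTC and RSD have the same distribution of matchings.

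Insert a dummy agent at a uniformly random position in the list of school $s$. No school points to her. Let $\Phi(\nu,s)$ be the expected number of agents in $A$ who rank above the dummy at $s$ and prefer $s$ to their assignment in TTC from $\nu$. If $s$ is full at $\nu$, its list plays no role, and $\Phi(\nu,s)=\frac12\E X_s$. Here $X_s$ counts agents in $A$ under RSD from $\nu$. If $A$ is empty, $\Phi=0$.

Suppose $s$ is available, and condition on $\mathcal E(X,\pi)$. No member of $X$ prefers $s$ to her assignment. If $s\notin e(X)$, the conditional expectation is $\Phi(\nu+X,s)$. If $s\in e(X)$, the dummy is above all of $A$ with probability $1/(m+1)$, and the count is then zero. Otherwise the order of the dummy and $A\setminus X$ is uniform. Neither case depends on $\pi$, so by \eqref{eq:cancel},
\[
\Phi(\nu,s)=\frac1m\sum_{x\in A}\Big(\frac m{m+1}\Big)^{\one\{e(x)=s\}}\Phi(\nu+x,s).
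\]
Iterating along RSD from $\nu$,
\begin{equation}\label{eq:Phi}
\Phi(\nu,s)=\frac12\,\E\Big[X_s\prod_{t:\,o_t=s}\frac{m_t}{m_t+1}\Big].
\end{equation}

Let $J(\nu)$ be the expected number of justified incidences among agents in $A$ under TTC from $\nu$. On $\mathcal E(X,\pi)$, members of $X$ envy nobody in $A$. If $\pi(x)=x$, no envy toward $x$ is justified. If $\pi(x)\ne x$, the list of $e(x)$ is uniform on $(A\setminus X)\cup\{x\}$, so $x$ plays the role of the dummy. The conditional expectation is therefore
\[
J(\nu+X)+\sum_{x\in X:\ \pi(x)\ne x}\Phi(\nu+X,e(x)).
\]
By \eqref{eq:ie} and \eqref{eq:cancel},
\[
J(\nu)=\frac1m\sum_{x\in A}J(\nu+x)+\frac1{m^2}\sum_{(x,y):\ e(x)\ne e(y)}\Phi(\nu+\{x,y\},e(x)).
\]
A given ordered pair opens RSD with probability $1/(m(m-1))$, and $e(x)\ne e(y)$ says that the first step is uncontested. By \eqref{eq:Phi}, the last term equals $\frac12(1-1/m)\,\E[(1-C_1)X_{o_1}\Pi_1]$ for RSD from $\nu$. Iterating proves the formula.
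\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:je}]
With single copies $\Pi_t=1$, which gives the first formula.

In the uniform market, consider a step $t$ with $m\ge2$ agents left. The weight $C_t+(1-C_t)/m$ has mean $(2m-1)/m^2$. This is also true for $m=1$, so \eqref{eq:sigma} gives the number of short cycles.

The next agent prefers $o_t$ to her assignment exactly when $C_t=1$. A later agent who chooses among $l\le m-2$ objects does so with probability $1/(l+1)$, given the preferences of all earlier agents. Hence
\[
\E\Big[\Big(C_t+\frac{1-C_t}m\Big)X_{o_t}\Big]=\frac1m+\frac{2m-1}{m^2}(H_{m-1}-1),\qquad \E X_{o_t}=H_m-1 .
\]
Summing the first identity gives $2(J^{\RSD}-J^{\TTC})$. Summing the second shows that the expected number of envy incidences is asymptotic to $n\log n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}(b)]
Fix a school $s$. By (a) and symmetry, the incidence ratio is $\frac12\E[X_sW]/\E X_s$, where
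\[
W:=\frac1q\sum_{t:\,o_t=s}\Big(1-\frac1{m_t}\Big)(1-C_t)\Pi_t\in[0,1].
\]
By Cauchy--Schwarz, it suffices to show that $\E X_s^2\le C(\E X_s)^2$ and that $W-n^{-1/(2S)}\to0$ in probability.

Generate RSD as follows. Each school has an independent Poisson clock of rate one. During her turn, an agent ranks schools in the order in which they first ring. Her turn ends when an available school rings, and she takes a seat there. The rest of her ranking is completed uniformly. This gives iid uniform preferences, and school $s$ fills at its $q$th ring, at time $T_s$.

\emph{Step 1: the moment bound.} Let $Z=\max_{s'}T_{s'}-T_s$. Then $X_s$ is at most the number of rings of $s$ in $(T_s,T_s+Z]$, which is conditionally Poisson with mean $Z$. So $\E X_s^2\le\E Z^2+\E Z$.

A turn with $k$ available schools has mean length $1/k$. Its agent prefers a given full school to her assignment with probability $1/(k+1)\ge1/(2k)$. So $\E X_s\ge\E Z/2$.

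For $s'\ne s$, the central limit theorem gives $\E Z\ge\E(T_{s'}-T_s)^+\ge c\sqrt q$. Lipschitz functions $F$ of independent standard exponentials satisfy the Poincar\'e inequality $\operatorname{Var}F\le4\E|\nabla F|^2$ \citep[see][]{BL97}. As a function of the times between rings, $Z$ has $|\nabla Z|^2\le2q$. Thus $\operatorname{Var}Z\le8q$, and the moment bound follows.

\emph{Step 2: the factors other than $\Pi_t$.} Pass to a subsequence along which $\log n/(2S)\to\lambda\in[0,\infty]$. We must show that $W\to e^{-\lambda}$ in probability.

A step with $k$ available schools is contested with probability at most $1/k$. Therefore
\[
\E\sum_t(C_t+1/m_t)\le\E\max_{s'}T_{s'}+H_n\le q+\sqrt{Sq}+H_n .
\]
If $\lambda<\infty$, then $S\to\infty$ and this is $o(n)$. By symmetry, dropping the factors $(1-1/m_t)(1-C_t)$ then changes $W$ by $o(1)$ in mean. If $\lambda=\infty$, dropping them only increases $W$.

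It remains to show that $-\log\Pi_t\to\lambda$ in probability, uniformly over all but $o(q)$ seats of $s$. We have $\sum_t\log(1+1/m_t)=\log(n+1)$, so the steps with $o_t=s$ contribute $\log(n+1)/S$ in expectation. This settles the case $\lambda=0$.

\emph{Step 3: the case $\lambda>0$.} Now $S=O(\log n)$ and $\log q\sim\log n$. Put $h=\sqrt q\,(\log q)^{1/4}$. By the exponential maximal inequality, every clock's count stays within $h$ of its mean throughout $[0,2q]$, except with probability at most $2Se^{-ch^2/q}\to0$. Work on this event.

Let $m(l)$ be the number of agents remaining when the $l$th-last seat of $s$ is taken. It equals the total number of free seats at that time, so $|m(l)-Sl|\le2Sh$. For the $l_0$th-last seat,
\[
-\log\Pi_t=\sum_{l<l_0}\log\Big(1+\frac1{m(l)}\Big).
\]
Uniformly in $q/\log q\le l_0\le q$, the terms with $l\ge h\log q$ sum to
\[
\frac{1+o(1)}S\log\frac{l_0}{h\log q}=(1+o(1))\frac{\log n}{2S}.
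\]
This settles $\lambda=\infty$.

If $0<\lambda<\infty$, then $S$ has order $\log q$. The terms with $4h\le l<h\log q$ have $m(l)\ge Sl/2$, so they sum to $O(\log\log q/S)\to0$.

For the terms with $l<4h$, fix $B>0$ and condition on a value $T_s\le q+B\sqrt q$. Each other school independently has at least $\sqrt q$ free seats at time $T_s$ with probability at least some $c_B>0$. So, with probability tending to one, $m(l)\ge c_BS\sqrt q/2$ for all $l$. These terms then sum to at most $8h/(c_BS\sqrt q)\to0$. Finally, $\Pr\{T_s>q+B\sqrt q\}\le B^{-2}$, and $B$ is arbitrary.
\end{proof}

\section{Proof of Propositions~\ref{prop:pref} and~\ref{prop:prio}}\label{app:corr}

\begin{proof}[Proof of Proposition~\ref{prop:pref}]
(a) Let $\psi_t(o)$ be the probability that an agent with fresh shocks favors $o$ among the objects available at step $t$. For $t<n$,
\[
\E C_t=\E\,\psi_t(o_t)=\E\sum_o\psi_t(o)^2 .
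\]
Fix integers $\ell,M\ge2$, and divide the line into cells $[j/M,(j+1)/M)$. At most $MV_n(u)$ cells contain common values. So at all but $\ell MV_n(u)$ steps, the cell of $o_t$ contains at least $\ell-1$ other available objects. At these steps,
\[
\psi_t(o_t)\le\varphi(\ell,M):=\Pr\{\xi_1+1/M\ge\max(\xi_2,\dots,\xi_\ell)\},
\]
where the $\xi_j$ are independent shocks. Thus, in every realization,
\begin{equation}\label{eq:cells}
\frac1n\sum_t\psi_t(o_t)\le\varphi(\ell,M)+\frac{\ell MV_n(u)}n .
\end{equation}
The shocks are atomless, so $\varphi(\ell,M)\to1/\ell$ as $M\to\infty$. Letting $n$, then $M$, then $\ell$ tend to infinity gives $\kappa\to0$.

For the converse, let the shocks lie in an interval of length $b$. Let $\ell_o$ be the number of objects whose common value is within $b$ of $u_o$. The support of $\psi_t$ contains $o_t$, and its common values lie in an interval of length $b$. So $\sum_o\psi_t(o)^2\ge1/\ell_{o_t}$, and $n\kappa\ge\sum_o1/\ell_o-1$.

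Pick one object from each occupied unit interval. Any object has its common value within $b$ of at most $2b+2$ of the picked ones, so their numbers $\ell_o$ sum to at most $(2b+2)n$. By Cauchy--Schwarz,
\[
\kappa\ge\frac{(V_n(u)/n)^2}{2b+2}-\frac1n .
\]

(b) For every integer $B\ge1$, $V_n(u)\le2B+1+\#\{o:|u_o|>B\}$. So $\E V_n(u)=o(n)$, and \eqref{eq:cells} gives $\kappa\to0$.

If the common values are degenerate, the market is uniform and Proposition~\ref{prop:je} applies. Otherwise choose $u'<u''$ such that $u_o\le u'$ and $u_o\ge u''$ both have positive probability. Let $\bar\xi$ be the top of the support of the shocks. An agent assigned an object of common value at most $u'$ prefers every object $o$ with $u_o\ge u''$ and $\xi_{io}>\bar\xi-(u''-u')$.

By Hoeffding's inequality and a union bound, with probability tending to one every agent has linearly many such objects, and linearly many objects have common value at most $u'$. The expected number of envy incidences is thus of order $n^2$. By Proposition~\ref{prop:je}, $0\le J^{\RSD}-J^{\TTC}\le n(n\kappa+H_n)=o(n^2)$.
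\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prio}]
In the lottery dictatorship, let $\tau$ be the step at which $o$ is taken, with $\tau=N$ if it never is. The list $L_{\tau+1}$ has distribution $\mathcal D$ and is independent of the recipient of $o$. It equals $L^o$ unless $o$ is taken at a collision. Theorem~\ref{thm:rep} gives the first claim.

Let $w_t(x)$ be the probability that a fresh list puts $x$ first in $A_t$. Then $\Pr\{y_t=x_t\}=\E\,w_t(x_t)$. If $y_t\ne x_t$, her preferences are independent of the steps so far. Hence
\[
\sum_o\sigma_o\le\E\sum_t\big(w_t(x_t)+\psi_t(o_t)\big).
\]
Inequality \eqref{eq:cells} holds for any order of removal. It also applies to $\sum_tw_t(x_t)$, with $v$ and $\eta$ in place of $u$ and $\xi$. Both sums are therefore $o(n)$.
\end{proof}

\end{document}
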